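\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\D{\mathbb D}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\F{\mathcal F}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{\sc The exact spiraling rates\\ of homeomorphisms with integrable distortion\\ and H\"older continuous inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the rates at which a planar homeomorphism with distortion in $L^p_{loc}$, $p\geq1$, and H\"older continuous inverse can spiral at a point. They are described by an integral condition of Ces\`aro type, which is necessary and sufficient. In particular, the bound $O(r^{-1/p}\log^{1/2}(1/r))$ of Clop, Hitruhin and Sengupta always holds with $o$ in place of $O$, and for most radii the exponent $\frac12$ drops to the optimal value $-\frac1{2p}$. We also treat general bounds on the compression, and find the optimal power of $r$ when the H\"older exponents of both the map and its inverse are prescribed.
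\end{abstract}

\section{Introduction}

A sense-preserving homeomorphism $f\in W^{1,1}_{loc}(\C;\C)$ has \emph{finite distortion} if
$$|Df(z)|^2\leq \K(z,f)\,J(z,f)\qquad\text{almost everywhere}$$
for some measurable, almost everywhere finite function $\K(\cdot,f)\geq1$. Here $|Df|$ is the operator norm and $J(\cdot,f)$ is the Jacobian. For $1\leq p<\infty$, let $\F_p$ be the class of such homeomorphisms of $\C$ with $f(0)=0$, $f(1)=1$ and $\K(\cdot,f)\in L^p_{loc}$. We measure the spiraling of $f$ at the origin by
$$\Theta_f(r)=\max_{r\leq|z|\leq1}\left|\arg\frac{f(z)}{z}\right|,\qquad 0<r\leq1,$$
where the argument is continuous on $\C\setminus\{0\}$ and vanishes at $z=1$.

The growth of $\Theta_f$ depends on the size of the distortion. It is at most of order $\log(1/r)$ for quasiconformal maps \cite{GM,AIPS}, of order $\log^2(1/r)$ when the distortion is exponentially integrable \cite{H1}, and of order $r^{-2/p}$ in $\F_p$ \cite{H2}. Motivated by the flows of the planar Euler equations, Clop, Hitruhin and Sengupta \cite{CHS} considered the maps of $\F_p$, $p>1$, which have a H\"older continuous inverse. Their main theorem is the bound
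\begin{equation}\label{chs}
\Theta_f(r)=O\left(r^{-\frac1p}\log^{\frac12}\frac1r\right).
\end{equation}
Hitruhin and Sengupta \cite{HS} then showed that every $f\in\F_p$, $p\geq1$, satisfies
\begin{equation}\label{hs}
\Theta_f(r)=O\left(r^{-\frac1p}\log^{\frac12}\frac1{\min_{|z|=r}|f(z)|}\right),
\end{equation}
and that $O$ can be replaced by $o$ if $p=1$. To our knowledge these are the best bounds available. Both papers give examples which come arbitrarily close to them along a sparse sequence of radii.

These results treat each radius separately, and they do not tell which rates actually occur. For instance, they do not decide whether a map of $\F_p$ with H\"older continuous inverse can satisfy $\Theta_f(r)\geq r^{-1/p}$ for all small $r$. We give an exact description of the possible rates, and it shows that this is impossible.

By a \emph{rate} we mean any nonincreasing function $\psi:(0,1]\to[0,\infty)$. Throughout the paper $s=\frac{2p}{p+1}$, and
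\begin{equation}\label{S}
S_\psi(r)=\int_0^1\left(t^{\frac1p}\psi(\max\{t,r\})\right)^s\frac{dt}t
=\frac ps\left(r^{\frac1p}\psi(r)\right)^s+\int_r^1\left(t^{\frac1p}\psi(t)\right)^s\frac{dt}t .
\end{equation}
Our main theorem uses the H\"older condition only at the origin.

\begin{theo}\label{main}
Let $f\in\F_p$, $p\geq1$, and suppose that $|f(z)|\geq c|z|^\alpha$ near the origin for some $c,\alpha>0$. Then the rate $\psi=\Theta_f$ satisfies
\begin{equation}\label{ces}
\int_0^1\left(\frac{S_\psi(r)}{\log(e/r)}\right)^{p+1}\frac{dr}r<\infty .
\end{equation}
\end{theo}

\noindent
This sharpens \eqref{chs} at all radii, and gains a power of the logarithm at most of them.

\begin{coro}\label{explicit}
Under the assumptions of Theorem \ref{main}, the following hold as $r\to0$.
\begin{itemize}
\item[(a)] $\Theta_f(r)=o\big(r^{-\frac1p}\log^{\frac12}\frac1r\big)$.
\item[(b)] For each $\varepsilon>0$,
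$$\Theta_f(r)\leq\varepsilon\, r^{-\frac1p}\log^{-\frac1{2p}}\frac1r$$
outside a set $Z_\varepsilon\subset(0,1)$ of logarithmic density zero, that is, $\int_{Z_\varepsilon\cap(r,1)}\frac{dt}t=o(\log\frac1r)$.
\item[(c)] $\liminf\, r^{\frac1p}\big(\log\frac1r\,\log\log\frac1r\big)^{\frac1{2p}}\,\Theta_f(r)=0$.
\end{itemize}
\end{coro}

\noindent
Theorem \ref{main} has an exact converse. Given $0<\beta\leq1\leq\alpha$, we call $f$ \emph{$(\alpha,\beta)$-bi-H\"older} if
\begin{equation}\label{bih}
c|z-\zeta|^\alpha\leq|f(z)-f(\zeta)|\leq C|z-\zeta|^\beta\qquad\text{whenever }|z-\zeta|\leq1,
\end{equation}
and we write $\gamma_0=\frac{\alpha-\beta}{1+\beta}$.

\begin{theo}\label{converse}
Let $p\geq1$, and let $0<\beta\leq1\leq\alpha$ be such that $\gamma_0>\frac1p$. For every rate $\psi$ satisfying \eqref{ces} there is an $(\alpha,\beta)$-bi-H\"older map $f\in\F_p$ with
$$\arg\frac{f(z)}z\geq\psi(|z|)\qquad\text{for all }0<|z|\leq\frac1e .$$
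\end{theo}

\noindent
Unless $p=\alpha=1$, the condition $\gamma_0>1/p$ holds for small $\beta$. So \eqref{ces} is the only restriction on the growth of $\Theta_f$ for each fixed H\"older exponent of the inverse, and when $p>1$ this includes Lipschitz inverses. For example, the rate given near $0$ by
\begin{equation}\label{example}
r^{-\frac1p}\left(\log\frac1r\right)^{-\frac1{2p}}\left(\log\log\frac1r\right)^{-b}
\end{equation}
can be reached at all small radii if and only if $b>\frac1{2p}$. Theorem \ref{converse} also shows that Corollary \ref{explicit}(a) is optimal for all these $\alpha$. The earlier examples require $\alpha>\frac{3p}{p-1}$ in \cite{CHS} and $\alpha\geq\frac{3(p+1)}p$ in \cite{HS}.

The threshold $1/p$ in Theorem \ref{converse} cannot be lowered, because below it the power in \eqref{chs} improves.

\begin{theo}\label{power}
Let $0<\beta\leq1\leq\alpha$ with $\beta<\alpha$. Every sense-preserving $(\alpha,\beta)$-bi-H\"older homeomorphism of $\C$ fixing $0$ and $1$ satisfies
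$$\Theta_f(r)\leq Cr^{-\gamma_0}.$$
If $0<\gamma\leq\gamma_0$ and $\gamma<\frac1p$, there is such a map in $\F_p$ with $\Theta_f(r)=(r^{-\gamma}-1)/\gamma$. Hence the optimal spiraling exponent for $(\alpha,\beta)$-bi-H\"older maps in $\F_p$ is $\min\big\{\frac1p,\frac{\alpha-\beta}{1+\beta}\big\}$.
\end{theo}

\noindent
For maps of an interval onto a polynomial spiral, the sharp H\"older exponents were found by Fraser \cite{F}. His extremal maps wind at the faster rate $r^{-(\alpha-\beta)/\beta}$, so Theorem \ref{power} depends on $f$ being a map of the plane.

We obtain Theorem \ref{main} from an inequality valid in all of $\F_p$, which strengthens \eqref{hs} in the same way. A \emph{gauge} is a continuous nonincreasing function $L:(0,1]\to[1,\infty)$ which tends to $\infty$ at $0$. It is \emph{doubling} if $L(r/e)\leq CL(r)$. We write $|dL|$ for its Stieltjes measure. Each $f\in\F_p$ defines a gauge
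$$L_f(r)=\log\frac{eM}{\min_{|z|=r}|f(z)|},\qquad\text{where }M=\max_{|z|\leq e}|f(z)|.$$

\begin{theo}\label{general}
Let $f\in\F_p$, $p\geq1$, and let $L\geq L_f$ be any gauge. Then
\begin{equation}\label{generalineq}
\int_0^1\Theta_f(r)^p\,r\,dr+\int_0^1\left(\frac{S_{\Theta_f}(r)}{L(r)}\right)^{p+1}|dL(r)|\leq C_p\int_{B(0,e)}\K(z,f)^p\,dA(z).
\end{equation}
Moreover $S_{\Theta_f}(r)=o\big(L_f(r)^{\frac p{p+1}}\big)$ as $r\to0$. In particular, \eqref{hs} holds with $o$ in place of $O$ for every $p\geq1$.
\end{theo}

\noindent
This too has a converse. We say that a class of maps \emph{reaches} $\psi$ if it contains a map $f$ with $\Theta_f(r)\geq\psi(r)$ for all small $r$. The next theorem also covers the incompressible maps which motivated \cite{CHS}, and the case $p=\alpha=1$ left out above.

\begin{theo}\label{classes}
Let $p\geq1$ and let $\psi$ be a rate.
\begin{itemize}
\item[(a)] $\F_p$ reaches $\psi$ if and only if $\int_0^1\psi^p\,r\,dr<\infty$.
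\item[(b)] Let $L$ be a doubling gauge. The class of $f\in\F_p$ with $|f(z)|\geq e^{-L(|z|)}$ near $0$ reaches $\psi$ if and only if
\begin{equation}\label{two}
\int_0^1\psi^p\,r\,dr<\infty\qquad\text{and}\qquad\int_0^1\left(\frac{S_\psi}L\right)^{p+1}|dL|<\infty .
\end{equation}
\item[(c)] For $p>1$, the class of $f\in\F_p$ with constant Jacobian reaches $\psi$ if and only if $\int_0^1\psi^{2p}\,r\,dr<\infty$.
\item[(d)] The class of $f\in\F_1$ with locally Lipschitz inverse reaches $\psi$ if and only if $\int_0^1\psi\,dr<\infty$.
\end{itemize}
\end{theo}

The proofs in \cite{H2,CHS,HS} estimate one path family for each radius, by means of segments on rays in the target. We keep the use of these rays, but turn it into a local oscillation estimate. This lets us charge the rotation at all radii to one sequence of disjoint annuli in the target, and Hardy's inequality then gives \eqref{ces}. Our examples are continuous versions of the stretching and rotating maps of \cite{CHS}. The stretching is chosen by an argument modeled on Bennett's factorization of Hardy's inequality \cite{B}.

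Section 2 contains the oscillation estimates. All the upper bounds are proved in Section 3, and all the examples are built in Section 4.

\section{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line, and $C_p$ depends only on $p$. We use three standard facts about a homeomorphism $f\in W^{1,1}_{loc}(\C;\C)$, for which we refer to \cite{AIM,HK}. It is absolutely continuous on almost every horizontal and vertical line. It is differentiable almost everywhere. Finally, for every Borel function $\eta\geq0$,
\begin{equation}\label{area}
\int_\C\eta(f(z))\,|J(z,f)|\,dA(z)\leq\int_\C\eta\,dA .
\end{equation}
We also use Hardy's inequality for nonnegative sequences,
\begin{equation}\label{hardy}
\sum_{N\geq1}\Big(\frac1N\sum_{n=1}^N\epsilon_n\Big)^{p+1}\leq\Big(\frac{p+1}p\Big)^{p+1}\sum_{n\geq1}\epsilon_n^{p+1}.
\end{equation}

By \eqref{S}, $S_\psi(r)$ is nonincreasing in $r$, while $S_\psi^{1/s}$ is monotone and subadditive in $\psi$. Also $S_1=p/s$, and $\int_0^1L^{-p-1}|dL|\leq1/p$ for every gauge. Consequently \eqref{ces} and the conditions in Theorem \ref{classes} are preserved if we decrease $\psi$ or add a constant to it. In particular they depend only on the values of $\psi$ near $0$.

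Now fix $f\in\F_p$. Let $F=u+iv$ be its lift to logarithmic coordinates $w=x+iy$, defined by
$$f(e^{-w})=e^{-F(w)},\qquad F(0)=0 .$$
Then $F$ is a $W^{1,1}_{loc}$ homeomorphism of $\C$ with $F(w+2\pi i)=F(w)+2\pi i$. It satisfies $|DF|^2\leq KJ_F$, where $K(w)=\K(e^{-w},f)$ and $J_F=J(\cdot,F)$. The functions $u$, $DF$ and $K$ are $2\pi i$-periodic. At $z=e^{-w}$ we have
\begin{equation}\label{lift}
\arg\frac{f(z)}z=y-v(w),\qquad|DF(w)|=\frac{|z|\,|Df(z)|}{|f(z)|}.
\end{equation}
By \eqref{area}, for $\ell_1<\ell_2$,
\begin{equation}\label{logarea}
\int_{\{|y|\leq\pi,\ \ell_1\leq u\leq\ell_2\}}J_F\,dA=\int_{\{e^{-\ell_2}\leq|f|\leq e^{-\ell_1}\}}\frac{J(z,f)}{|f(z)|^2}\,dA\leq2\pi(\ell_2-\ell_1).
\end{equation}
For integers $j\geq0$ and $0\leq\sigma\leq1$, consider the rectangles
$$R_j(\sigma)=[j-\sigma,j+1+\sigma]\times[-\pi-\sigma,\pi+\sigma],\qquad P_j=[j-1,j+2]\times[-\pi,\pi].$$
If $g\geq0$ is $2\pi i$-periodic, then $\int_{R_j(1)}g\leq2\int_{P_j}g$. The next lemma is a variant of the classical length--area argument. What matters in (a) is that the integral is restricted to $\{u\leq\ell\}$.

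\begin{lemma}\label{osc}
\begin{itemize}
\item[(a)] If $E\subset R_j(0)$ is connected and $u\leq\ell$ on $E$, then
$$\osc_Ev\leq2\int_{P_j\cap\{u\leq\ell\}}|DF|\,dA .$$
\item[(b)] $\diam F(R_j(0))\leq128\pi\int_{P_j}K\,dA$.
\end{itemize}
\end{lemma}

\begin{proof}
For almost every $\sigma\in(0,1)$, the map $F$ is absolutely continuous on $\partial R_j(\sigma)$, with tangential derivative bounded by $|DF|$. Fix such a $\sigma$ and let $w\in E$. The half-line $F(w)-[0,\infty)$ starts in the compact set $F(R_j(\sigma))$, so it meets its boundary $F(\partial R_j(\sigma))$. On this half-line the imaginary part is $v(w)$ and the real part is at most $\ell$. Hence
$$v(E)\subset v\big(\partial R_j(\sigma)\cap\{u\leq\ell\}\big).$$
As $v(E)$ is an interval, absolute continuity gives
$$\osc_Ev\leq\int_{\partial R_j(\sigma)\cap\{u\leq\ell\}}|DF|\,|dw| .$$
Integrating over $\sigma\in(0,1)$ proves (a).

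For (b), put $d(\sigma)=\diam F(R_j(\sigma))=\diam F(\partial R_j(\sigma))$ and $\kappa=\int_{R_j(1)}K\,dA$. The function $d$ is bounded and nondecreasing, and $d(\sigma)\leq\int_{\partial R_j(\sigma)}|DF|\,|dw|$ for almost every $\sigma$. By \eqref{logarea} and periodicity, $\int_{R_j(\tau)}J_F\,dA\leq4\pi d(\tau)$. So for $0\leq\sigma<\tau\leq1$ the Cauchy--Schwarz inequality yields
$$(\tau-\sigma)\,d(\sigma)\leq\int_{R_j(\tau)}|DF|\,dA\leq\big(4\pi\kappa\,d(\tau)\big)^{1/2}.$$
Thus the bounded sequence $d_n=d(1-2^{-n})/(4\pi\kappa)$ satisfies $d_n\leq2^{n+1}d_{n+1}^{1/2}$. Since $\sum_{n\geq0}(n+1)2^{-n}=4$, iteration gives $d_0\leq16$. This proves (b).
\end{proof}

For $0\leq r\leq1$, let $\omega_j(r)$ be the oscillation of $v$ on $R_j(0)\cap\{x\leq\log\frac1r\}$, with the value $0$ if this set is empty. In particular $\omega_j(0)=\osc_{R_j(0)}v$.

\begin{lemma}\label{sum}
For $\tau>0$, $m\geq1$ and $0\leq r\leq1$,
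$$\int_0^1\big(t^\tau\,\Theta_f(\max\{t,r\})\big)^m\frac{dt}t\leq\Big(\frac2{1-e^{-\tau}}\Big)^m\sum_{j\geq0}\big(e^{-\tau j}\omega_j(r)\big)^m .$$
\end{lemma}

\begin{proof}
We have $v(0)=0$ and $\omega_0(r)\geq v(i\pi)-v(-i\pi)=2\pi$. If $e^{-n-1}\leq t\leq e^{-n}$, then by \eqref{lift}
$$t^\tau\,\Theta_f(\max\{t,r\})\leq e^{-\tau n}\Big(\pi+\sum_{j=0}^n\omega_j(r)\Big)\leq2\sum_{j=0}^ne^{-\tau(n-j)}\,e^{-\tau j}\omega_j(r).$$
Young's convolution inequality in $\ell^m$ finishes the proof.
\end{proof}

\section{Spiraling bounds}

The main step is the following estimate, in which a single sequence serves for all radii.

\begin{prop}\label{key}
For $f\in\F_p$ and $n\geq1$, let
$$\epsilon_n=\left(\int_{B(0,e)\cap\{Me^{-n}<|f|\leq Me^{1-n}\}}\K(z,f)^p\,dA(z)\right)^{\frac1{p+1}}.$$
Then $\sum_n\epsilon_n^{p+1}=\int_{B(0,e)}\K(\cdot,f)^p\,dA$, and
$$S_{\Theta_f}(r)\leq C_p\sum_{1\leq n\leq L_f(r)}\epsilon_n\qquad\text{for all }0<r\leq1 .$$
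\end{prop}

\begin{proof}
The first claim holds because the domains of integration partition $B(0,e)\setminus\{0\}$. Fix $r$ and put $\ell=-\log\min_{|z|=r}|f(z)|$, so that $L_f(r)=1+\log M+\ell$. The domain $f(B(0,r))$ contains $B(0,e^{-\ell})$. Hence $|f|\geq e^{-\ell}$ on $\{|z|\geq r\}$, that is, $u\leq\ell$ on $\{x\leq\log\frac1r\}$. Note that $s\geq1$ and $\frac sp=\frac2{p+1}$. Lemma \ref{osc}(a) and H\"older's inequality therefore give
$$\big(e^{-j/p}\omega_j(r)\big)^s\leq C_p\int_{P_j\cap\{u\leq\ell\}}e^{-\frac{2x}{p+1}}|DF|^s\,dA .$$
The rectangles $P_j$ lie in $H=\{x\geq-1,\ |y|\leq\pi\}$ and have bounded overlap. By Lemma \ref{sum} with $\tau=1/p$ and $m=s$,
\begin{equation}\label{energy}
S_{\Theta_f}(r)\leq C_p\int_{H\cap\{u\leq\ell\}}e^{-\frac{2x}{p+1}}|DF|^s\,dA .
\end{equation}
Since $u+\log M\geq0$ on $H$, the set $H\cap\{u\leq\ell\}$ is covered by the sets
$$H_n=H\cap\{n-1\leq u+\log M<n\},\qquad1\leq n\leq L_f(r).$$
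On each of them we use $|DF|^s\leq(KJ_F)^{\frac p{p+1}}$, H\"older's inequality and \eqref{logarea}:
$$\int_{H_n}e^{-\frac{2x}{p+1}}|DF|^s\,dA\leq\Big(\int_{H_n}e^{-2x}K^p\,dA\Big)^{\frac1{p+1}}\Big(\int_{H_n}J_F\,dA\Big)^{\frac p{p+1}}\leq(2\pi)^{\frac p{p+1}}\epsilon_n .$$
In the last step we used $dA(z)=e^{-2x}dA(w)$. Summing over $n$ in \eqref{energy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{key}, the inequality $L_f\leq L$ and the substitution $\lambda=L(r)$,
$$\int_0^1\Big(\frac{S_{\Theta_f}}L\Big)^{p+1}|dL|\leq C_p\int_1^\infty\Big(\frac1\lambda\sum_{n\leq\lambda}\epsilon_n\Big)^{p+1}d\lambda\leq C_p\sum_{N\geq1}\Big(\frac1N\sum_{n=1}^N\epsilon_n\Big)^{p+1}.$$
Now \eqref{hardy} bounds the second term in \eqref{generalineq}. For the first term, Lemma \ref{sum} with $\tau=2/p$, $m=p$, $r=0$ and Lemma \ref{osc}(b) give
$$\int_0^1\Theta_f(t)^p\,t\,dt\leq C_p\sum_{j\geq0}e^{-2j}\Big(\int_{P_j}K\,dA\Big)^p\leq C_p\int_He^{-2x}K^p\,dA=C_p\int_{B(0,e)}\K(\cdot,f)^p\,dA .$$
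Finally, for each fixed $k$,
$$\sum_{n\leq\lambda}\epsilon_n\leq\sum_{n\leq k}\epsilon_n+\lambda^{\frac p{p+1}}\Big(\sum_{n>k}\epsilon_n^{p+1}\Big)^{\frac1{p+1}}.$$
Letting $\lambda\to\infty$ and then $k\to\infty$, we get $S_{\Theta_f}=o\big(L_f^{p/(p+1)}\big)$. Since $\frac p{p+1}=\frac s2$, formula \eqref{S} shows that $r^{1/p}\Theta_f(r)=o\big(L_f(r)^{1/2}\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{explicit}]
The assumption gives $L_f(r)\leq C\log(e/r)$ on $(0,1]$. Theorem \ref{general} with $L(r)=C\log(e/r)$ then yields \eqref{ces}, part (a), and the estimate $S_{\Theta_f}(r)=o\big(\log^{p/(p+1)}\frac1r\big)$.

Let $Z_\varepsilon$ be the set where the inequality in (b) fails. For $t\in Z_\varepsilon\cap(r,1)$ we have $(t^{1/p}\Theta_f(t))^s\geq\varepsilon^s\log^{-1/(p+1)}\frac1r$. Hence
$$\int_{Z_\varepsilon\cap(r,1)}\frac{dt}t\leq\varepsilon^{-s}\,S_{\Theta_f}(r)\,\log^{\frac1{p+1}}\frac1r=o\Big(\log\frac1r\Big),$$
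which is (b). If $\psi$ is the rate \eqref{example}, then $S_\psi(e^{-x})$ is comparable to $x^{p/(p+1)}(\log x)^{-bs}$ for large $x$. So \eqref{ces} is equivalent to
$$\int_2^\infty\frac{dx}{x(\log x)^{2pb}}<\infty,$$
that is, to $b>\frac1{2p}$. Thus $\Theta_f$ cannot dominate near $0$ a positive multiple of \eqref{example} with $b=\frac1{2p}$. This is (c).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{power}]
By compactness and injectivity we may assume, after changing the constants, that \eqref{bih} holds for all $z,\zeta\in\overline{B(0,2)}$. Let $0<\rho\leq1$, and consider a radial segment $E=\{te^{i\vartheta}:\rho/e\leq t\leq\rho\}$. Suppose that a continuous branch of $\arg f$ has oscillation at least $2\pi N$ on $E$, for some integer $N\geq1$. Then there are points $z_0,\dots,z_N$, in monotone order on $E$, with $\arg f(z_k)=\arg f(z_0)+2\pi k$. Their images lie on one ray from the origin.

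We first show that many of these images are close to $0$; compare \cite{F}. Some point of $[z_{k-1},z_k]$ is mapped to the opposite ray, so $|f(z_k)|\leq C|z_k-z_{k-1}|^\beta$. Since $\sum_k|z_k-z_{k-1}|\leq\rho$,
\begin{equation}\label{close}
|f(z_k)|\leq C(2\rho/N)^\beta\qquad\text{for at least $N/2$ values of }k .
\end{equation}

Next we show that the images are separated. Let $k\neq l$, and let $I$ be the segment joining $f(z_k)$ to $f(z_l)$. The closed curve formed by $f([z_k,z_l])$ and $I$ has nonzero winding number around $0$. Its preimage is therefore not contractible in $\C\setminus\{0\}$, and must meet the ray $\{-te^{i\vartheta}:t>0\}$. This can only happen on the arc $f^{-1}(I)$. The arc starts at $z_k$, so it contains a point $\zeta$ with $|\zeta-z_k|=\rho/e$. Thus
$$|f(z_k)-f(z_l)|\geq|f(z_k)-f(\zeta)|\geq c(\rho/e)^\alpha .$$
We also have $|f(z_k)|\geq c(\rho/e)^\alpha$. Together with \eqref{close}, this gives
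$$\frac N2\,c(\rho/e)^\alpha\leq C(2\rho/N)^\beta,$$
that is, $N\leq C\rho^{-\gamma_0}$. Hence $\osc_E\arg f\leq C\rho^{-\gamma_0}$, uniformly in $\vartheta$. We sum this estimate over the radii $\rho=e^{-j}\geq r$, $j\geq0$. As $\arg(f(z)/z)$ is bounded on the unit circle, we obtain $\Theta_f(r)\leq Cr^{-\gamma_0}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{classes}]
It suffices to check each condition for $\psi=\Theta_f$. Part (a) is contained in Theorem \ref{general}. In (b), we have $L_f\leq CL$ on $(0,1]$, and we apply Theorem \ref{general} to the gauge $CL$.

For the other two parts, let $A_j=\{e^{-j-2}\leq|z|\leq e^{1-j}\}$. By Lemma \ref{osc}(a) and \eqref{lift},
\begin{equation}\label{annuli}
\omega_j(0)\leq2e^{j+2}\int_{A_j}\frac{|Df|}{|f|}\,dA .
\end{equation}
In (c), put $\mu=\frac{2p}{2p-1}<2$. The Jacobian is a positive constant, so \eqref{area} gives
$$\int_{A_j}|f|^{-\mu}\,dA\leq e^{j\mu}|A_j|+C\int_{|\xi|<e^{-j}}|\xi|^{-\mu}\,dA(\xi)\leq Ce^{-j(2-\mu)}.$$
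Since $\frac{2-\mu}\mu=1-\frac1p$, H\"older's inequality in \eqref{annuli} yields $e^{-j/p}\omega_j(0)\leq C\|Df\|_{L^{2p}(A_j)}$. Moreover $|Df|^{2p}\leq C\,\K(\cdot,f)^p$. Lemma \ref{sum} with $\tau=1/p$, $m=2p$, $r=0$ now gives $\int_0^1\Theta_f^{2p}\,t\,dt<\infty$.

In (d), the smaller singular value of $Df$ is essentially bounded from below on $B(0,e)$. Hence $|Df|\leq CJ(\cdot,f)$ there. Lemma \ref{sum} with $\tau=m=1$, $r=0$, followed by \eqref{annuli} and \eqref{area}, gives
$$\int_0^1\Theta_f\,dt\leq C\int_{B(0,e)}\frac{J(z,f)}{|f(z)|}\,dA(z)\leq C\int_{|\xi|\leq M}\frac{dA(\xi)}{|\xi|}<\infty .$$
This completes the proof.
\end{proof}

\section{Optimality of spiraling}

All our examples have the same form. Let $a\geq1$ and $q>0$ be measurable functions on $[0,\infty)$ such that
\begin{equation}\label{standing}
a\text{ and }1/q\text{ are locally bounded},\qquad q\leq Ca,\qquad\int_0^\infty q=\infty .
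\end{equation}
Set $f(0)=0$, $f(z)=z$ for $|z|\geq1$, and
\begin{equation}\label{model}
f(z)=\frac z{|z|}\exp\left(-\int_0^xq+i\int_0^xa\right),\qquad x=\log\frac1{|z|}>0 .
\end{equation}
This is a homeomorphism of $\C$, locally bilipschitz away from the origin, with $\arg(f(z)/z)=\int_0^xa$ in $\D\setminus\{0\}$. In the polar orthonormal frames at $z$ and $f(z)$,
$$Df(z)=\frac{|f(z)|}{|z|}\begin{pmatrix}q(x)&0\\-a(x)&1\end{pmatrix}.$$
Therefore, almost everywhere in $\D$,
\begin{equation}\label{derivatives}
|Df|\leq Ca\,\frac{|f|}{|z|},\qquad|(Df)^{-1}|\leq C\,\frac aq\,\frac{|z|}{|f|},\qquad\K(\cdot,f)=\frac{|Df|^2}{J(\cdot,f)}\leq C\,\frac{a^2}q .
\end{equation}
It follows that $f\in\F_p$ whenever
\begin{equation}\label{cost}
\int_0^\infty e^{-2x}\Big(\frac{a^2}q\Big)^p dx<\infty .
\end{equation}
Indeed, \eqref{cost} gives $\K(\cdot,f)\in L^p(\D)$. Since $\int_\D J(\cdot,f)\,dA=\pi$, the Cauchy--Schwarz inequality gives $Df\in L^1(\D)$. Also $f$ is locally absolutely continuous on each line which avoids $0$. Thus $f\in W^{1,1}_{loc}$.

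To reach a rate $\psi$, we may replace it by $\psi+1$, and so we assume from now on that $\psi\geq1$. We then take
\begin{equation}\label{a}
a(x)=\psi(e^{-x-1}).
\end{equation}
This function is nondecreasing, so for $0<|z|\leq1/e$,
\begin{equation}\label{reach}
\arg\frac{f(z)}z\geq\int_{x-1}^xa\geq a(x-1)=\psi(|z|).
\end{equation}
It remains to choose $q$. It has to be large enough for \eqref{cost}, while its primitive must respect the bound on the compression. The next lemma achieves both. It is a weighted integral version of the factorization in \cite{B}, and we include the proof.

\begin{lemma}\label{factor}
Let $L$ be a doubling gauge, let $\psi\geq1$ be a rate satisfying \eqref{two}, and define $a$ by \eqref{a}. There is a measurable function $q_*$, with $0<q_*\leq a$ and $1/q_*$ locally bounded, such that
$$\int_0^xq_*\leq CL(e^{-x})\quad\text{for all }x\geq0,\qquad\int_0^\infty e^{-2x}\Big(\frac{a^2}{q_*}\Big)^pdx<\infty .$$
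\end{lemma}

\begin{proof}
Write $\Lambda(x)=L(e^{-x})$, $\Sigma(x)=S_\psi(e^{-x})$ and $g(x)=(e^{-x/p}a(x))^s$. Then $\Sigma\geq1$ is nondecreasing, $g^{p+1}=e^{-2x}a^{2p}$, and by \eqref{S}
\begin{equation}\label{primitive}
\int_0^xg\leq e\,\Sigma(x+1).
\end{equation}
The measure $d\nu=p\Lambda^{-p-1}d\Lambda$ satisfies $\nu([x,\infty))=\Lambda(x)^{-p}$, and \eqref{two} gives $\int\Sigma^{p+1}d\nu<\infty$. Hence
$$W(x)=\int_{x+1}^\infty\Sigma^p\,d\nu$$
is finite and nonincreasing, and $W(x)\geq\big(\Sigma(x+1)/\Lambda(x+1)\big)^p$. Put $q_0=gW^{-1/p}$. By \eqref{primitive} and the doubling property,
$$\int_0^xq_0\leq W(x)^{-1/p}\int_0^xg\leq e\,\Lambda(x+1)\leq C\Lambda(x).$$
By Fubini's theorem and \eqref{primitive},
$$\int_0^\infty e^{-2x}\Big(\frac{a^2}{q_0}\Big)^pdx=\int_0^\infty gW\,dx=\int_1^\infty\Sigma(t)^p\Big(\int_0^{t-1}g\Big)d\nu(t)\leq e\int\Sigma^{p+1}d\nu<\infty .$$
Now take $q_*=\min\{q_0,a\}$. Then $(a^2/q_*)^p\leq(a^2/q_0)^p+a^p$, and $\int_0^\infty e^{-2x}a^p\,dx<\infty$ by the first condition in \eqref{two}. Finally, $1/q_*$ is locally bounded because $q_0(x)\geq e^{-x}W(0)^{-1/p}$.
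\end{proof}

The H\"older estimates will come from the following criterion.

\begin{lemma}\label{holder}
Let $f$ be given by \eqref{standing} and \eqref{model}, and let $0<\beta\leq1\leq\alpha$ and $\gamma>0$. Suppose that $q\geq c$, that $a(x)\leq Ce^{\gamma x}$, and that
$$c|z|^{\alpha-\gamma}\leq|f(z)|\leq C|z|^{\beta(1+\gamma)}\qquad\text{for }0<|z|\leq1 .$$
Then $f$ is $(\alpha,\beta)$-bi-H\"older.
\end{lemma}

\begin{proof}
Since $f$ is the identity outside $\D$, it is enough to consider $z,\zeta$ in $B=\overline{B(0,2)}$. Note that $f(B)=B$. By \eqref{derivatives}, almost everywhere in $B$,
$$|Df(z)|\leq C|z|^{(\beta-1)(1+\gamma)},\qquad|(Df(z))^{-1}|\leq C|z|^{1-\alpha}.$$
Let $\Phi(z)=z|z|^{\alpha-1}$. The continuous map $\Phi\circ f^{-1}$ is locally Lipschitz away from $0$, and its derivative is bounded on $B$. So it is Lipschitz on $B$. The elementary inequality $|\Phi(z)-\Phi(\zeta)|\geq2^{1-\alpha}|z-\zeta|^\alpha$ then gives
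$$|f(z)-f(\zeta)|\geq c|\Phi(z)-\Phi(\zeta)|\geq c|z-\zeta|^\alpha .$$
For the upper bound, let $|\zeta|\leq|z|=r\leq2$ and $d=|z-\zeta|>0$. If $d\geq(r/2)^{1+\gamma}$, then
$$|f(z)-f(\zeta)|\leq Cr^{\beta(1+\gamma)}\leq Cd^\beta .$$
Otherwise $d<r/2$, and the segment $[z,\zeta]$ stays outside $\overline{B(0,r/2)}$. Since $\beta\leq1$, we get $|f(z)-f(\zeta)|\leq Cr^{(\beta-1)(1+\gamma)}d\leq Cd^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We restrict the integral in \eqref{ces} to $(0,r)$ and use the monotonicity of $S_\psi$. This gives $S_\psi(r)^{p+1}\leq C\log^p(e/r)$, and hence $\psi(r)\leq Cr^{-1/p}\log^{1/2}(e/r)$ by \eqref{S}. Fix $\gamma$ with $\frac1p<\gamma<\min\{\gamma_0,\frac2p\}$, and define $a$ by \eqref{a}. Then $a(x)\leq Ce^{\gamma x}$, and \eqref{two} holds for the doubling gauge $L(r)=\log(e/r)$. Let $q_*$ be given by Lemma \ref{factor}, and put
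$$\lambda=\beta(1+\gamma),\qquad\eta=\alpha-\gamma-\lambda,\qquad q=\lambda+\delta q_* .$$
Here $\eta>0$ because $\gamma<\gamma_0$, and $\delta>0$ is chosen so small that $\delta\int_0^xq_*\leq\eta(1+x)$ for all $x\geq0$. Then \eqref{standing} and \eqref{cost} hold, so the map \eqref{model} belongs to $\F_p$. Moreover
$$e^{-\eta}|z|^{\alpha-\gamma}\leq|f(z)|\leq|z|^{\beta(1+\gamma)}\qquad\text{for }0<|z|\leq1 .$$
By Lemma \ref{holder}, $f$ is $(\alpha,\beta)$-bi-H\"older. The rotation bound is \eqref{reach}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{power}]
Take $a(x)=e^{\gamma x}$ and $q=\beta(1+\gamma)$ in \eqref{model}. Then $\Theta_f(r)=(r^{-\gamma}-1)/\gamma$, and \eqref{cost} holds because $\gamma<1/p$. Since $\gamma\leq\gamma_0$, we have $q\leq\alpha-\gamma$, so Lemma \ref{holder} applies. The last assertion of the theorem follows from these examples, the upper bound already proved, and Corollary \ref{explicit}(a).
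\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{classes}]
We use the map \eqref{model}, with $a$ given by \eqref{a}. In (a) take $q=a$. In (c) take $q=1$, so that $J(\cdot,f)=1$. In both cases \eqref{cost} follows from the assumed condition by the substitution $r=e^{-x-1}$.

In (b), let $q_*$ be as in Lemma \ref{factor}. To make sure that $\int_0^\infty q=\infty$, we add the function
$$q_1(x)=\min\{1,\ L(e^{-n-1})-L(e^{-n})\},\qquad n\leq x<n+1,\quad n=0,1,\dots$$
It satisfies $\int_0^\infty q_1=\infty$, because $L$ is unbounded, and $\int_0^xq_1\leq L(e^{-x-1})\leq CL(e^{-x})$. Then $q=\delta(q_*+q_1)$ satisfies \eqref{standing} and \eqref{cost}. For small $\delta>0$ we have $\int_0^xq\leq L(e^{-x})$ for all $x$, which means that $|f(z)|\geq e^{-L(|z|)}$ for $0<|z|\leq1$.

In (d), the function $G(x)=\int_x^\infty e^{-t}a(t)\,dt$ is finite. Take $q(x)=e^{-x}a(x)/G(x)$. Then $q\leq1$ because $a$ is nondecreasing, and $\int_0^xq=\log(G(0)/G(x))$. Thus \eqref{standing} holds, $|f(z)|=G(x)/G(0)$, and
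$$\int_0^\infty e^{-2x}\,\frac{a^2}q\,dx=\int_0^\infty e^{-x}aG\,dx\leq G(0)^2,\qquad\frac aq\,\frac{|z|}{|f|}=G(0).$$
So $f\in\F_1$, and $f^{-1}$ is Lipschitz by \eqref{derivatives}.
\end{proof}

We finally check that Corollary \ref{explicit}(a) is optimal in every class covered by Theorem \ref{converse}. Let $\|\psi\|$ denote the integral in \eqref{ces} raised to the power $\frac1{2p}$. Since $s(p+1)=2p$, two applications of Minkowski's inequality show that $\|\cdot\|$ is countably subadditive. It is also homogeneous, and a direct computation gives
$$\|\mathbf 1_{(0,\rho]}\|=C_p\,\rho^{\frac1p}\log^{-\frac12}\frac e\rho .$$
Let $h>0$ be any function with $h(r)\to0$ as $r\to0$, and choose $r_n\downarrow0$ in $(0,1/e)$ with $\sum_nh(r_n)<\infty$. Then the rate
$$\psi=\sum_nh(r_n)\,r_n^{-\frac1p}\log^{\frac12}\Big(\frac e{r_n}\Big)\,\mathbf 1_{(0,r_n]}$$
satisfies \eqref{ces}. The map given by Theorem \ref{converse} has $\arg f(r_n)\geq h(r_n)\,r_n^{-1/p}\log^{1/2}(1/r_n)$ for every $n$.

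\end{document}
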